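\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm i}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{A Short Proof of the Dirac Faber-Krahn Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ammari and Qiu on the Dirac operator with mass $m\geq0$ and infinite-mass boundary condition. On a smooth, bounded, simply connected planar domain $\Omega$, the first positive eigenvalue is simple, the upper component of its eigenspinor has no zero in $\overline\Omega$, and
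\[
\lambda_1^+(\Omega;m)\geq\lambda_1^+(B_{|\Omega|};m),
\]
with equality only for disks. The main new observation is that the square root of the stream function is superharmonic whenever the upper component has no zero. Hopf's barrier then prevents zeros from appearing while a weight in the equation is deformed on the fixed domain. The comparison with the disk follows from a single pointwise inequality. The proof uses no conformal map, no local expansion at zeros and no real analyticity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main result}

Throughout, $\Omega\subset\R^2\simeq\C$ is a bounded simply connected domain of class $C^\infty$, and $\nu$ is its outward unit normal, regarded as a complex number. We write $B_A$ for a disk of area $A$. Given $m\geq0$, let
\[
D=-\ii(\sigma_1\partial_x+\sigma_2\partial_y)+m\sigma_3
=\begin{pmatrix}m&-2\ii\dz\\-2\ii\db&-m\end{pmatrix}
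\]
act on spinors $\psi=(u,v)^\top$ subject to the infinite-mass boundary condition
\[
v=\ii\nu u\quad\text{on }\partial\Omega .
\]
Its smallest positive eigenvalue is denoted by $\lambda_1^+(\Omega;m)$. We give a new proof of the following result.

\begin{theorem}[Ammari and Qiu \cite{AQ}]\label{thm:main}
Let $\Omega$ and $m$ be as above.
\begin{enumerate}
\item[(i)] The eigenvalue $\lambda_1^+(\Omega;m)$ is simple, and the upper component $u$ of its eigenspinor has no zero in $\overline\Omega$.
\item[(ii)] One has $\lambda_1^+(\Omega;m)\geq\lambda_1^+(B_{|\Omega|};m)$, with equality exactly when $\Omega$ is a disk.
\end{enumerate}
\end{theorem}

For $m=0$, the non-sharp estimate $\lambda_1^+(\Omega;0)^2\geq2\pi/|\Omega|$ was proved in \cite{BFSVGap}; see also \cite{Raulot}. The sharp inequality was stated as a conjecture and tested numerically in \cite{ABLO}. In \cite{DMS}, its version for quantum dot boundary conditions was shown to be equivalent to a Faber-Krahn inequality for the $\bar\partial$-Robin Laplacian and was verified in asymptotic regimes. Further cases were obtained in \cite{Duran}. The full theorem was established in \cite{AQ}, and parts of that argument have since been used in \cite{Zhang} to count the zeros of higher eigenspinors. We know of no other proof.

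Our proof uses no result of \cite{AQ}, but it owes several ideas to that paper. These are the stream function $P$ and its companion $W$, the weighted identity that recognizes the first eigenspinor, the open-and-closed scheme, and the quotient map of degree one. The use of the isoperimetric inequality on the level sets of that map also comes from \cite{AQ}, which follows Talenti \cite{Talenti} and Chiti \cite{Chiti}. The three technical parts of the original proof are replaced as follows.

First, boundary zeros are excluded in \cite{AQ} by flattening the boundary, reflecting the spinor, factorizing it by means of the Cauchy and Beurling transforms, and expanding $P$ to its exact order. We observe that $P$ and $W$ solve the same real equation. The maximum principle then gives $|u|^2>2P$, which makes $\sqrt P$ superharmonic. Hence $P$ grows at least quadratically away from the boundary, whereas a boundary zero would force it to vanish to third order.

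Second, the domain is deformed to a disk in \cite{AQ}. This requires the boundary regularity of the Riemann map, pullbacks of spinors, and perturbation theory for a family of unbounded operators. We keep $\Omega$ fixed and move a weight along a line segment. What has to be followed is then the top eigenvalue of a compact operator.

Third, the geometric comparison in \cite{AQ} passes through a nonlinear differential inequality for the area of level sets, a comparison of ordinary differential equations, and a separate argument of Gronwall type for equality. We compose the quotient map with the inverse of the corresponding map of the disk. Completing a square gives the pointwise inequality \eqref{eq:pointwise}, and its integral yields both the bound and the equality case.

The proof has two parts. Sections \ref{sec:stream}--\ref{sec:cont} prove Theorem \ref{thm:main}(i), and Sections \ref{sec:comparison} and \ref{sec:geometric} prove Theorem \ref{thm:main}(ii). Apart from textbook results, we use only the self-adjointness and the elliptic regularity of $D$, which are stated in Section \ref{sec:prelim}. The same argument covers the quantum dot boundary conditions; see Remark \ref{rem:dots}.

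\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Complex notation}
We write $\dz=\frac12(\partial_x-\ii\partial_y)$ and $\db=\frac12(\partial_x+\ii\partial_y)$, so that $\Delta=4\dz\db$. Planar vector fields are identified with complex functions. Thus $\nabla f=2\db f$ for real $f$, and $2\dz X=\operatorname{div}X+\ii\operatorname{curl}X$. The divergence theorem reads
\begin{equation}\label{eq:green}
\int_\Omega2\dz F=\int_{\partial\Omega}\bar\nu F,\qquad
\int_\Omega2\db F=\int_{\partial\Omega}\nu F .
\end{equation}

\subsection{The Dirac operator with a weight}
We use two known facts.
\begin{itemize}
\item The operator $D$ is self-adjoint in $L^2(\Omega;\C^2)$ on
$\Dom D=\{\psi\in H^1(\Omega;\C^2):v=\ii\nu u\text{ on }\partial\Omega\}$ \cite{BFSVSA}. In particular, its resolvent is compact.
\item If $\psi\in\Dom D$ and $D\psi\in H^j(\Omega;\C^2)$ for an integer $j\geq0$, then $\psi\in H^{j+1}(\Omega;\C^2)$. This is the boundary regularity theorem for elliptic boundary conditions \cite[Theorems 7.17 and 7.20]{BB}. Ellipticity holds because the line $\{v=\ii\nu u\}\subset\C^2$ is orthogonal to neither coordinate axis.
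\end{itemize}
The map $(u,v)\mapsto(\bar v,\bar u)$ preserves $\Dom D$ and anticommutes with $D$, so $D$ has positive eigenvalues.

A \emph{weight} is a function $\omega\in C^\infty(\overline\Omega)$ with $\omega\geq0$. Put $M_\omega=\operatorname{diag}(\omega,1)$. For $b\in\R$ and $a:=b+2m$, the equation $(D-m)\psi=bM_\omega\psi$ in $\Dom D$ reads
\begin{equation}\label{eq:system}
2\db u=\ii av,\quad 2\dz v=\ii b\omega u\quad\text{in }\Omega,\qquad v=\ii\nu u\quad\text{on }\partial\Omega .
\end{equation}
For $\omega=1$ this is the equation $D\psi=\lambda\psi$ with $\lambda=m+b$. By repeated use of the regularity theorem, all solutions are smooth on $\overline\Omega$. They satisfy
\begin{gather}
-\Delta u=ab\,\omega u\quad\text{in }\Omega,\qquad 2\bar\nu\db u=-au\quad\text{on }\partial\Omega,\label{eq:scalar}\\
2\dz(\bar uv)=\ii\bigl(b\omega|u|^2-a|v|^2\bigr).\label{eq:current}
\end{gather}
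Integrating \eqref{eq:current} with \eqref{eq:green} gives
\begin{equation}\label{eq:balance}
\int_{\partial\Omega}|u|^2=\int_\Omega\bigl(b\omega|u|^2-a|v|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:gap}
Every nonzero solution of \eqref{eq:system} has $v\not\equiv0$. The operator $D$ has no eigenvalue in $[0,m]$.
\end{lemma}
\begin{proof}
If $v\equiv0$, then $u$ is holomorphic and vanishes on $\partial\Omega$, so $\psi=0$. If $\omega=1$ and $m+b\in[0,m]$, then $b\leq0\leq a$. By \eqref{eq:balance}, $\psi$ vanishes on $\partial\Omega$ and $bu=av=0$ in $\Omega$. Thus $u$ and $\bar v$ are holomorphic with zero boundary values, and again $\psi=0$.
\end{proof}

Consequently $G:=(D-m)^{-1}$ is compact and self-adjoint. It is bounded from $H^j$ to $H^{j+1}$ by the closed graph theorem.

We call $(b,\psi)$ an \emph{eigenpair for $\omega$} if $b>0$ and $\psi$ is a nonzero solution of \eqref{eq:system}. It is a \emph{first} eigenpair if $b$ is the smallest possible, and it is \emph{zero-free} if $u$ has no zero in $\overline\Omega$. By Lemma \ref{lem:gap}, a first eigenpair for $\omega=1$ has $m+b=\lambda_1^+(\Omega;m)$.

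\subsection{The Bessel quotient}
Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_0$. The identities $J_0'=-J_1$, $(xJ_1)'=xJ_0$ and $J_0(x)=\prod_n(1-x^2/j_n^2)$, see \cite[\S10.6 and \S10.21]{DLMF}, give
\begin{equation}\label{eq:h}
h(x):=\frac{J_1(x)}{J_0(x)}=\sum_{n\geq1}\frac{2x}{j_n^2-x^2},\qquad h'(x)+\frac{h(x)}x=1+h(x)^2 .
\end{equation}
The series shows that $h$ is an increasing bijection from $[0,j_1)$ onto $[0,\infty)$, that $h(x)/x$ is a smooth positive function of $x^2$, and that
\begin{equation}\label{eq:convex}
0<h(x)<xh'(x)\qquad(0<x<j_1).
\end{equation}

\section{The stream function and its companion}\label{sec:stream}

In this section we split the density $U:=|u|^2$ of an eigenpair into two real functions that solve the same equation. For a zero-free eigenpair both are positive, and it follows that the eigenpair is the first one.

\subsection{Construction}

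\begin{proposition}\label{prop:stream}
For each eigenpair there is a unique real $P\in C^\infty(\overline\Omega)$ with $\nabla P=\ii a\bar uv$ in $\Omega$ and $P=0$ on $\partial\Omega$. It is not identically zero. With $W:=U-P$, one has
\begin{equation}\label{eq:PW}
\db P=\bar u\,\db u,\qquad \dz W=\bar u\,\dz u,
\end{equation}
and, wherever $u\neq0$,
\begin{equation}\label{eq:same}
\Delta P=\frac{|\nabla P|^2}{U}-ab\,\omega U,\qquad
\Delta W=\frac{|\nabla W|^2}{U}-ab\,\omega U .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:current}, the field $\ii a\bar uv$ is curl-free. On $\partial\Omega$ it equals $-aU\nu$, which is normal. Since $\Omega$ is simply connected, the field has a potential $P$. This potential is constant on the connected curve $\partial\Omega$, and we choose the constant to be zero.

The first identity in \eqref{eq:PW} follows from \eqref{eq:system}. Subtracting its conjugate from $\dz U=\bar u\,\dz u+u\,\dz\bar u$ gives the second. Differentiating once more and using \eqref{eq:scalar}, we get
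\[
\Delta P=4|\db u|^2-ab\,\omega U,\qquad \Delta W=4|\dz u|^2-ab\,\omega U .
\]
Together with \eqref{eq:PW}, this proves \eqref{eq:same}. Finally, take a point where $v\neq0$. At that point either $u\neq0$ and $\nabla P\neq0$, or $u=0$ and $\Delta P=a^2|v|^2>0$. Hence $P\not\equiv0$.
\end{proof}

\subsection{Positivity and superharmonicity}

\begin{lemma}\label{lem:positive}
For a zero-free eigenpair, $0<P<W$ in $\Omega$. Consequently $U>2P$, and $\sqrt P$ is superharmonic in $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:same} and $U=W+P$,
\[
\Delta P-\frac{\nabla P}{U}\cdot\nabla P\leq0,\qquad
\Delta(W-P)-\frac{\nabla U}{U}\cdot\nabla(W-P)=0 .
\]
We read these as linear relations with the bounded drifts $\nabla P/U$ and $\nabla U/U$. On $\partial\Omega$ we have $P=0$ and $W-P=U>0$. As $P\not\equiv0$, the strong maximum principle gives $P>0$ and $W-P>0$ in $\Omega$. Therefore $U>2P$, and
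\[
2\sqrt P\,\Delta\sqrt P=\Delta P-\frac{|\nabla P|^2}{2P}\leq|\nabla P|^2\Bigl(\frac1U-\frac1{2P}\Bigr)\leq0 .\qedhere
\]
\end{proof}

\subsection{A zero-free eigenpair is the first one}

\begin{lemma}\label{lem:first}
Let $(b,\psi)$ be a zero-free eigenpair, and let $(\tilde b,\tilde\psi)$ be any eigenpair for the same weight. Then $\tilde b\geq b$. If $\tilde b=b$, then $\tilde\psi$ is a constant multiple of $\psi$.
\end{lemma}
\begin{proof}
Write $\tilde u=\xi u$ with $\xi\in C^\infty(\overline\Omega)$, and let $\tilde a=\tilde b+2m$. By \eqref{eq:PW} and \eqref{eq:scalar},
\[
4\dz(W\db\xi)+4\db(P\dz\xi)=\bar u\,(\Delta\tilde u-\xi\Delta u)=(ab-\tilde a\tilde b)\,\omega U\xi .
\]
On $\partial\Omega$ we have $P=0$, $W=U$ and $2\bar\nu\db\xi=(a-\tilde a)\xi$. Multiplying by $\bar\xi$ and integrating by parts, we obtain
\begin{align*}
4\int_\Omega\bigl(W|\db\xi|^2+P|\dz\xi|^2\bigr)
&=(a-\tilde a)\int_{\partial\Omega}|\tilde u|^2-(ab-\tilde a\tilde b)\int_\Omega\omega|\tilde u|^2\\
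&=(\tilde b-b)\int_\Omega\bigl(a\omega|\tilde u|^2+\tilde a|\tilde v|^2\bigr).
\end{align*}
The last step uses \eqref{eq:balance} for $\tilde\psi$, together with $a-\tilde a=b-\tilde b$ and $ab-\tilde a\tilde b=(b-\tilde b)(a+\tilde b)$. The last integral is positive by Lemma \ref{lem:gap}, and $P,W>0$ in $\Omega$ by Lemma \ref{lem:positive}. Hence $\tilde b\geq b$. If $\tilde b=b$, then $\xi$ is constant, and $\tilde v=\xi v$ by \eqref{eq:system}.
\end{proof}

\section{Limits of zero-free eigenpairs}\label{sec:limits}

We now show that zeros cannot appear in a limit, either inside the domain or on its boundary. The statement is an analogue of Hurwitz's theorem on holomorphic functions.

\begin{lemma}\label{lem:hurwitz}
Let $(b_n,\psi_n)$ and $(b,\psi)$ be eigenpairs, possibly for different weights, such that $b_n\to b$ and $\psi_n\to\psi$ uniformly on $\overline\Omega$. If every $(b_n,\psi_n)$ is zero-free, then so is $(b,\psi)$.
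\end{lemma}
\begin{proof}
The stream functions $P_n$ and $P$ vanish on $\partial\Omega$, and $\nabla P_n\to\nabla P$ uniformly. Hence $P_n\to P$ uniformly. By Lemma \ref{lem:positive}, $U\geq2P\geq0$, and $\sqrt P$ is a uniform limit of superharmonic functions, so it is superharmonic. Since $P\not\equiv0$, the minimum principle gives $P>0$ in $\Omega$. Thus $u$ has no zero in $\Omega$.

Let $z_0\in\partial\Omega$. Choose $r>0$ so that the open disk of radius $r$ centered at $z_1=z_0-r\nu(z_0)$ lies in $\Omega$. For small $c>0$, the inequality
\[
\sqrt{P(z)}\geq c\log\frac r{|z-z_1|}
\]
holds on both boundary circles of the annulus $r/2<|z-z_1|<r$, and therefore throughout the annulus. It follows that
\[
P\bigl(z_0-t\nu(z_0)\bigr)\geq (ct/r)^2\qquad(0<t<r/2).
\]
Suppose that $u(z_0)=0$. The boundary condition gives $v(z_0)=0$, so $|\nabla P|=a|u||v|=O(|z-z_0|^2)$. Then $P(z_0-t\nu(z_0))=O(t^3)$, which contradicts the lower bound.
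\end{proof}

\section{Continuation in the weight}\label{sec:cont}

The aim of this section is the following theorem. By Lemma \ref{lem:first}, its case $\omega=1$ is Theorem \ref{thm:main}(i).

\begin{theorem}\label{thm:zerofree}
Every weight $\omega$ that is positive on $\overline\Omega$ has a zero-free eigenpair.
\end{theorem}

\subsection{A weight with an explicit eigenpair}
We obtain the starting point by choosing the spinor first and the weight afterwards. Let $d$ be the distance to $\partial\Omega$. Take $\delta>0$ so small that $d$ is smooth and $\delta|\Delta d|\leq1$ on $\{z\in\overline\Omega:d(z)<2\delta\}$. Let $f(t)=e^{-t/(\delta-t)}$ for $0\leq t<\delta$ and $f(t)=0$ for $t\geq\delta$. Then $f$ is smooth, $f(0)=1$ and $f'\leq-f/\delta$. The function $\phi=\int_0^df(t)\,dt$ is therefore smooth on $\overline\Omega$ and satisfies
\[
\phi\geq0,\quad\Delta\phi\leq0\quad\text{in }\Omega,\qquad
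\phi=0,\quad\nabla\phi=-\nu\quad\text{on }\partial\Omega .
\]
Indeed, $\Delta\phi=f'(d)+f(d)\Delta d\leq0$ where $d<\delta$, and $\phi$ is constant elsewhere. It follows that
\[
b=1,\qquad u=1+(1+2m)\phi,\qquad v=-2\ii\,\db\phi
\]
solve \eqref{eq:system} for the weight $\omega_0:=-\Delta\phi/u$. This eigenpair is zero-free.

\subsection{Continuity and compactness}
Fix a positive weight $\omega$, and set $\omega_s=(1-s)\omega_0+s\omega$ for $0\leq s\leq1$.

\begin{lemma}\label{lem:compact}
Each $\omega_s$ has a first eigenpair, and its eigenvalue $b(s)$ is continuous in $s$. Suppose that $s_n\to s$ and that $(b(s_n),\psi_n)$ are eigenpairs for $\omega_{s_n}$ with $\|\psi_n\|_{L^2}=1$. Then a subsequence of $\psi_n$ converges uniformly to some $\psi$, and $(b(s),\psi)$ is an eigenpair for $\omega_s$.
\end{lemma}
\begin{proof}
Write $M_s=M_{\omega_s}$. The Birman-Schwinger operator $K_s=M_s^{1/2}GM_s^{1/2}$ is compact, self-adjoint and norm-continuous in $s$. Eigenpairs for $\omega_s$ correspond to solutions $\chi\neq0$ of $K_s\chi=b^{-1}\chi$ with $b>0$, through $\chi=M_s^{1/2}\psi$ and $\psi=bGM_s^{1/2}\chi$. Each $K_s$ has a positive eigenvalue. For $s=0$ we have just constructed one. For $s>0$, the operator $M_s^{1/2}$ is invertible and $G$ has a positive eigenvalue, so the quadratic form of $K_s$ takes positive values. Therefore
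\[
b(s)^{-1}=\max_{\|\chi\|=1}\langle K_s\chi,\chi\rangle ,
\]
which is continuous in $s$.

Next, $\psi_n=b(s_n)GM_{s_n}\psi_n$. Using this equation twice shows that $\psi_n$ is bounded in $H^2$, which embeds compactly in $C(\overline\Omega)$. The limit of a uniformly convergent subsequence satisfies $\|\psi\|_{L^2}=1$ and $\psi=b(s)GM_s\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zerofree}}
Let $\mathcal S$ be the set of $s\in[0,1]$ for which $\omega_s$ has a zero-free eigenpair. By Lemma \ref{lem:first}, $s\in\mathcal S$ if and only if every first eigenpair for $\omega_s$ is zero-free. We know that $0\in\mathcal S$.

Let $s_n\to s$, and take a convergent subsequence of first eigenpairs as in Lemma \ref{lem:compact}. If all $s_n$ lie in $\mathcal S$, then the limit is zero-free by Lemma \ref{lem:hurwitz}, so $s\in\mathcal S$. If no $s_n$ lies in $\mathcal S$, then each $u_n$ has a zero in $\overline\Omega$. The same is true of their uniform limit, so $s\notin\mathcal S$. Thus $\mathcal S$ and its complement are both closed, and $\mathcal S=[0,1]$. \qed

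\section{The quotient map and the comparison with the disk: proof of Theorem \ref{thm:main}}\label{sec:comparison}

It remains to prove part (ii). We deduce it from the following geometric statement, whose proof occupies Section \ref{sec:geometric}. It is a planar form of the comparison theorem for sphere-valued maps in \cite{AQ}, with the analyticity assumption removed.

\begin{theorem}\label{thm:geometric}
Let $k,\beta>0$, and let $\eta\in C^\infty(\overline\Omega;\C)$ satisfy
\[
2|\dz\eta|\leq k(1+|\eta|^2)\quad\text{in }\Omega,\qquad|\eta|=\beta\quad\text{on }\partial\Omega .
\]
Assume that $\eta|_{\partial\Omega}$ has winding number one about the origin. Then $|\Omega|\geq\pi R^2$, where $R=h^{-1}(\beta)/k$. If equality holds, then $\Omega$ is a disk.
\end{theorem}

\subsection{The first eigenvalue of a disk}
For $\lambda>m$, put $a=\lambda+m$, $b=\lambda-m$, $k=\sqrt{ab}$ and
\[
R(\lambda):=\frac{h^{-1}(a/k)}{k}=\frac1{\sqrt{\lambda^2-m^2}}\;h^{-1}\Biggl(\sqrt{\frac{\lambda+m}{\lambda-m}}\Biggr).
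\]
The first factor is strictly decreasing. The second is non-increasing and takes values in $[h^{-1}(1),j_1)$. Hence $R$ is a strictly decreasing bijection from $(m,\infty)$ onto $(0,\infty)$.

On the disk of radius $R(\lambda)$, the functions given in polar coordinates by
\[
u=J_0(kr),\qquad v=\ii\,\frac ka\,J_1(kr)\,e^{\ii\theta}
\]
solve \eqref{eq:system} with $\omega=1$. Since $kR(\lambda)<j_1$, this eigenpair is zero-free. By Lemma \ref{lem:first}, $\lambda$ is the first positive eigenvalue of that disk. In other words,
\begin{equation}\label{eq:disk}
\pi R\bigl(\lambda_1^+(B_A;m)\bigr)^2=A\qquad\text{for all }A>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Now let $\lambda=\lambda_1^+(\Omega;m)$, and let $u$ be the upper component of its eigenspinor. By part (i), the quotient
\[
\eta:=-\frac{2\db u}{k\bar u}
\]
is smooth on $\overline\Omega$. From \eqref{eq:scalar} we get
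\[
2\dz\eta=-\frac{\Delta u}{k\bar u}+\frac{4|\db u|^2}{k\bar u^2}=k\,\frac u{\bar u}\,(1+|\eta|^2)\quad\text{in }\Omega,\qquad
\eta=\frac ak\,\nu\,\frac u{\bar u}\quad\text{on }\partial\Omega .
\]
Along $\partial\Omega$, the normal $\nu$ has winding number one. The function $u$ has winding number zero there, because it has no zero in $\overline\Omega$. So Theorem \ref{thm:geometric} applies with $\beta=a/k$. It gives $\pi R(\lambda)^2\leq|\Omega|$, with equality only if $\Omega$ is a disk. Since $R$ is strictly decreasing, \eqref{eq:disk} turns this into $\lambda\geq\lambda_1^+(B_{|\Omega|};m)$, again with equality only if $\Omega$ is a disk. The converse follows from translation invariance. \qed

\begin{remark}\label{rem:dots}
Consider the quantum dot condition $v=\ii\gamma\nu u$ with a constant $\gamma>0$. A spinor $(u,v)^\top$ solves the Dirac equation with eigenvalue $\lambda$ and this condition if and only if $(u,v/\gamma)^\top$ solves \eqref{eq:system} with mass $\gamma m$, weight $\omega=\gamma^{-2}$ and $b=\gamma(\lambda-m)$. Theorem \ref{thm:zerofree} covers this weight. The present section then applies with $a=\gamma(\lambda+m)$ and $k^2=ab\omega=\lambda^2-m^2$. So both parts of Theorem \ref{thm:main} hold for the smallest eigenvalue above $m$, which is the first non-negative one by the proof of Lemma \ref{lem:gap}. This is the smooth simply connected case of \cite[Conjecture 1.1]{DMS}.
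\end{remark}

\section{Proof of Theorem \ref{thm:geometric}}\label{sec:geometric}

We first change the target coordinate so that the quotient map of the disk becomes the identity. The hypothesis then bounds a convex combination of a Jacobian and a gradient. The degree controls the integral of the first, and the isoperimetric inequality controls the integral of the second.

\subsection{A pointwise inequality}
Let $H(s)=h(ks)$ and $\alpha(s)=H(s)/(sH'(s))$ for $0<s<j_1/k$. By \eqref{eq:h} and \eqref{eq:convex}, $\alpha$ extends continuously with $\alpha(0)=1$, and
\begin{equation}\label{eq:alpha}
k(1+H^2)=(1+\alpha)H',\qquad 0<\alpha(s)<1\quad(0<s<j_1/k).
\end{equation}
The map $y\mapsto H(|y|)\,y/|y|$ is a smooth diffeomorphism from $\{|y|<j_1/k\}$ onto $\C$. Let $T$ be the composition of its inverse with $\eta$. Put $\rho=|T|$ and $J=\det DT$. Then $T$ is smooth and $\rho$ is Lipschitz. On $\partial\Omega$ we have $\rho=R$, and $T$ has winding number one.

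Near a point where $T\neq0$, write $T=\rho e^{\ii\varphi}$. Then $\eta=H(\rho)e^{\ii\varphi}$ and $J=\rho\,(\rho_x\varphi_y-\rho_y\varphi_x)$. Differentiation gives
\[
2|\dz\eta|=\bigl|H'(\rho)\nabla\rho+H(\rho)\,(\varphi_y,-\varphi_x)\bigr| .
\]
Take the scalar product of the vector on the right with $\nabla\rho/H'(\rho)$. The Cauchy-Schwarz inequality, the hypothesis on $\eta$ and \eqref{eq:alpha} yield
\[
|\nabla\rho|^2+\alpha(\rho)J\leq\bigl(1+\alpha(\rho)\bigr)|\nabla\rho| .
\]
Since $2|\nabla\rho|-|\nabla\rho|^2\leq1$, we conclude that
\begin{equation}\label{eq:pointwise}
\alpha(\rho)\,J+\bigl(1-\alpha(\rho)\bigr)|\nabla\rho|\leq1 .
\end{equation}
Almost everywhere on $\{T=0\}$, both $J$ and $\nabla\rho$ vanish. So \eqref{eq:pointwise} holds almost everywhere in $\Omega$.

\subsection{The area bound}
For $0<t\leq R$, let $E_t=\{z\in\Omega:\rho(z)<t\}$, and let $\ell(t)$ be the length of $\{\rho=t\}$. The map $T$ has degree one over every point of $\{|y|<R\}$. The change of variables formula with degree, and the coarea formula \cite{Federer}, therefore give
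\[
\int_{E_t}\alpha(\rho)J=\int_0^t\alpha(s)\,2\pi s\,ds,\qquad
\int_{E_t}\bigl(1-\alpha(\rho)\bigr)|\nabla\rho|=\int_0^t\bigl(1-\alpha(s)\bigr)\ell(s)\,ds .
\]
Hence, by \eqref{eq:pointwise},
\begin{equation}\label{eq:integral}
|E_t|\geq\int_0^t\Bigl[\alpha(s)\,2\pi s+\bigl(1-\alpha(s)\bigr)\ell(s)\Bigr]ds\qquad(0<t\leq R).
\end{equation}

Let $\kappa\geq0$ be the largest number such that $|E_t|\geq\pi\kappa^2t^2$ for all $0<t\leq R$. By Sard's theorem, for almost every $s<R$ the set $E_s$ is smooth, is compactly contained in $\Omega$, and has perimeter $\ell(s)$. For these $s$, the isoperimetric inequality gives
\[
\ell(s)\geq2\sqrt{\pi|E_s|}\geq2\pi\kappa s .
\]
Suppose that $\kappa<1$, and let $\alpha_0=\min_{[0,R]}\alpha>0$. Then \eqref{eq:integral} gives $|E_t|\geq\bigl(\kappa+\alpha_0(1-\kappa)\bigr)\pi t^2$ for all $t$. This implies $\kappa^2>\kappa$, which is impossible for $0\leq\kappa<1$. Therefore $\kappa\geq1$. In particular, $|\Omega|\geq|E_R|\geq\pi R^2$, and $\ell(s)\geq2\pi s$ for almost every $s<R$.

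\subsection{The case of equality}
Suppose that $|\Omega|=\pi R^2$. Then $|E_R|=|\Omega|$. Since $\alpha<1$ on $(0,R]$, inequality \eqref{eq:integral} with $t=R$ forces $\ell(s)=2\pi s$ for almost every $s<R$. Let $s$ increase to $R$ through regular values with this property. The sets $E_s$ converge to $\Omega$ in measure, so the lower semicontinuity of the perimeter \cite{Maggi} gives
\[
\operatorname{length}(\partial\Omega)\leq2\pi R=2\sqrt{\pi|\Omega|}.
\]
Thus $\Omega$ attains equality in the isoperimetric inequality, and it is a disk. \qed

\end{document}
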